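\documentclass[nofootinbib,onecolumn,pra,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket,bbm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathbbm{1}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\tD}{\tilde{\mathfrak{D}}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Hz}{\mathrm{Herm}_0}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Informational completeness of qudit measurements and IC preservability of quantum channels: Optimal values and the cost in outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The informational completeness of a quantum measurement is the fraction of trace distance that its statistics retain for the worst pair of states. Ghai and Mitra recently bounded it by $1/\sqrt6$ for four-outcome qubit measurements, and bounded the corresponding quantity for a qubit channel, its IC preservability, by the absolute output coherence of the channel. In this work, we strengthen both results and extend them to every dimension $d$. We prove that a measurement with $d^2$ outcomes has informational completeness at most $1/\sqrt{d(d+1)}$, with equality exactly for symmetric informationally complete (SIC) measurements. We then determine the optimum for every larger number of outcomes up to universal constants. With $d^2+k$ outcomes and $k\le d^2$, it is of order $d^{-1}+d^{-3/2}\sqrt{k/\ln(ed^2/k)}$. Thus $O(d\ln d)$ extra outcomes improve on the SIC value by at most a constant factor, whereas $(1+\varepsilon)d^2$ outcomes reach the largest possible order $d^{-1/2}$. Furthermore, we evaluate the IC preservability of every qubit channel exactly. We show that it is at most $2/\pi$ times the absolute output coherence, that this constant is optimal, and that the optimal constant in dimension $d$ is of order $d^{-1/2}$. Finally, we obtain a closed formula for a two-level system in a thermal bath.
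\end{abstract}

\maketitle

\section{Introduction}

A measurement is \emph{informationally complete} (IC) if different states always give different outcome statistics. This property is what makes state tomography with one fixed apparatus possible. It does not say how different the statistics are, and two orthogonal states may look almost alike to an IC measurement. It is therefore natural to ask which fraction $\fD(A)$ of the trace distance a measurement $A$ is guaranteed to retain.

Ghai and Mitra~\cite{GM} call this fraction the \emph{informational completeness} of $A$. They found the value $1/\sqrt6$ for qubit symmetric informationally complete (SIC) measurements and identified it as the maximum over four-outcome qubit measurements. They also introduced the \emph{IC preservability} $\tD(\Lambda)$ and the \emph{absolute output coherence} $\fC(\Lambda)$ of a channel $\Lambda$. For qubit channels they gave upper and lower bounds on $\tD(\Lambda)$ and proved $\tD(\Lambda)\le\fC(\Lambda)$. They left higher dimensions open.

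The quantity $\fD(A)$ had appeared earlier as the lower constant of domination of Matthews, Wehner and Winter~\cite{MWW}. These authors showed that in dimension $d$ it is maximized by the continuous uniform measurement, with a value asymptotic to $\sqrt{2/(\pi d)}$. They also showed that every 2-design, in particular every SIC, has $\fD\ge1/[2(d+1)]$. The order $d^{-1/2}$ is reached by 4-designs~\cite{AE,MWW,KZG}, and Aubrun and Lancien reached it with $Cd^2$ random outcomes for a sufficiently large constant $C$~\cite{AL}. For quadratic figures of merit, defined through the frame operator, SICs are already optimal among all measurements~\cite{Scott,Saini} (see also Ref.~\cite{ZhuWang}). For $\fD$, in contrast, extra outcomes help. To our knowledge, neither the optimum for $d^2$ outcomes with $d\geq3$ nor its growth between $d^2$ and $Cd^2$ outcomes has been determined.

In this work, we answer both questions. Theorem~\ref{Th:SIC} gives the exact bound for $d^2$ outcomes and shows that only SICs attain it. Theorem~\ref{Th:tradeoff}, our central result, gives matching upper and lower bounds for every dimension and every number of outcomes. We then evaluate $\tD$ for all qubit channels (Theorem~\ref{Th:qubit}). We also replace $\tD\le\fC$ by an inequality whose constant is optimal for qubits and of optimal order in every dimension (Theorem~\ref{Th:coh}), and we give a version for each number of outcomes (Theorem~\ref{Th:coh_n}).

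The paper is arranged as follows. Sec.~\ref{Sec:Prelim} fixes notation and states the known results that we use. Sec.~\ref{Sec:Main} contains our results: minimal measurements are treated in Sec.~\ref{Sec:min}, larger measurements in Sec.~\ref{Sec:n}, IC preservability in Sec.~\ref{Sec:pres}, its relation with coherence in Sec.~\ref{Sec:coh}, and an example in Sec.~\ref{Sec:ill}. Sec.~\ref{Sec:Concl} gives a summary and open problems.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Quantum Measurements and Channels}

Throughout, $\cH=\mathbb{C}^d$ with $d\ge2$, and $\Hz$ is the real space of traceless Hermitian operators on $\cH$. It has dimension $d^2-1$. The trace, Hilbert--Schmidt and operator norms are written $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$. On $\mathbb{R}^n$ the same symbols denote the $\ell_p$ norms. Splitting $X\in\Hz$ into its positive and negative parts gives
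\begin{equation}
X=\tfrac12\|X\|_1(\rho-\rho'),\qquad\text{and hence}\qquad \|X\|_1^2\ge2\|X\|_2^2,\label{Eq:Jordan}
\end{equation}
where $\rho$ and $\rho'$ are states with orthogonal supports.

A measurement with $n$ outcomes is a family $A=\{A(x)\}_{x=1}^n$ of positive semidefinite operators with sum $\Id$. Elements equal to zero are allowed. For any finite family $A$ of positive semidefinite operators and any Hermitian $X$, we write
\begin{equation}
\|X\|_A:=\sum_x\big|\tr[XA(x)]\big| .
\end{equation}
A channel $\Lambda$ on $\cH$ is a completely positive trace-preserving map. Its dual sends $A$ to the measurement $\Lambda^\dagger(A)=\{\Lambda^\dagger(A(x))\}$, and $\|X\|_{\Lambda^\dagger(A)}=\|\Lambda(X)\|_A$.

\subsection{Informationally Complete Measurements}

\begin{definition}[\cite{MWW,GM}]
The informational completeness of a measurement $A$ and the IC preservability of a channel $\Lambda$ are
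\begin{equation}
\fD(A):=\min_{0\ne X\in\Hz}\frac{\|X\|_A}{\|X\|_1},\qquad
\tD(\Lambda):=\sup_A\fD(\Lambda^\dagger(A)),
\end{equation}
where the supremum runs over measurements with finitely many outcomes.
\end{definition}

We have $\fD(A)>0$ exactly when $A$ is IC, which requires $n\ge d^2$. An IC measurement with $d^2$ outcomes is called \emph{minimal}. Let $\fD_{d,n}$ be the supremum of $\fD(A)$ over $n$-outcome measurements on $\mathbb{C}^d$. It is nondecreasing in $n$, and its limit $\fD_{d,\infty}$ is the IC preservability of the identity channel. By the theorem of Ref.~\cite{MWW} on the uniform measurement, which can be approximated by measurements with finitely many outcomes~\cite{AL},
\begin{equation}
\fD_{d,\infty}=\min_{\substack{a+b=d\\a,b\ge1}}\ d\;\Ex_\psi\left|\frac{\bra\psi P_a\ket\psi}{2a}-\frac{1-\bra\psi P_a\ket\psi}{2b}\right| .\label{Eq:MWW}
\end{equation}
Here $P_a$ is a projector of rank $a$ and $\psi$ is a uniformly random unit vector.

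\subsection{Symmetric informationally complete measurements}

A SIC consists of $d^2$ operators $\Pi_x/d$, where the $\Pi_x$ are rank-one projectors with $\tr[\Pi_x\Pi_y]=1/(d+1)$ for $x\ne y$~\cite{Renes}. A proof that SICs exist in every dimension has recently been announced; see the accounts in Refs.~\cite{VanLoo,Varadarajan}. None of our proofs depends on it.

\subsection{Qubit Channel Parametrization}

A qubit channel acts on Bloch vectors as $\mathbf{r}\mapsto M\mathbf{r}+\mathbf{t}$, with a real $3\times3$ matrix $M$. We denote the singular values of $M$ by $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. For $X=\frac12\mathbf{v}\cdot\boldsymbol{\sigma}$ we have
\begin{equation}
\|X\|_1=|\mathbf{v}|,\qquad\Lambda(X)=\tfrac12(M\mathbf{v})\cdot\boldsymbol{\sigma}.\label{Eq:Bloch}
\end{equation}
We write $\Ex_{\mathbf u}$ for the uniform average over unit vectors $\mathbf u\in\mathbb{R}^3$. Each coordinate of $\mathbf u$ is uniform on $[-1,1]$, so $\Ex_{\mathbf u}|\mathbf u\cdot\mathbf v|=|\mathbf v|/2$.

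\subsection{Absolute Output Coherence}

For an orthonormal basis $E$ of $\cH$, let $\mathcal{I}_E$ be the set of states that are diagonal in $E$. Following Ref.~\cite{GM}, we measure coherence by the trace-norm distance to $\mathcal{I}_E$ and set
\begin{equation}
\fC(\Lambda):=\min_E\,\max_\rho\,\min_{\omega\in\mathcal{I}_E}\|\Lambda(\rho)-\omega\|_1 .\label{Eq:defC}
\end{equation}

\subsection{Probabilistic Tools}

We use four standard facts. A \emph{random sign} is a uniformly distributed element of $\{-1,1\}$.
\begin{enumerate}
\item[(T1)] If $f$ is a real polynomial of degree at most two in independent random signs, then $\Ex f^4\le81(\Ex f^2)^2$ (Bonami's lemma, Ch.~9 of Ref.~\cite{ODonnell}). By H\"older's inequality, $\Ex|f|\ge\frac19(\Ex f^2)^{1/2}$.
\item[(T2)] Let $g_1,\dots,g_k$ be independent random elements of a finite set, let $\mathcal F$ be a bounded family of real functions on that set, and let $\tau_1,\dots,\tau_k$ be further independent random signs. By symmetrization and the contraction principle (Ch.~11 of Ref.~\cite{BLM}),
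\[
\Ex\sup_{f\in\mathcal F}\sum_j\big(\Ex|f(g_j)|-|f(g_j)|\big)\le2\,\Ex\sup_{f\in\mathcal F}\sum_j\tau_jf(g_j).
\]
\item[(T3)] If $Z$ is a sum of $k$ independent centered complex variables of modulus at most one, then $\Pr(|Z|>z)\le4e^{-z^2/4k}$. This is Hoeffding's inequality~\cite{BLM} applied to the real and imaginary parts.
\item[(T4)] A $d\times k$ matrix of independent random signs has expected operator norm at most $\sqrt{\pi/2}\,(\sqrt d+\sqrt k)$. This follows by Jensen's inequality from the bound $\sqrt d+\sqrt k$ for standard Gaussian entries~\cite{DS}.
\end{enumerate}

\section{Main Results}\label{Sec:Main}

\subsection{Informational completeness of minimal measurements}\label{Sec:min}

The elements of a minimal IC measurement $A$ form a basis of the Hermitian operators. Let $\{Q_x\}$ be the dual basis, so that $\tr[Q_xA(y)]=\delta_{xy}$. Summing over $y$ gives $\tr\,Q_x=1$. We first express $\fD(A)$ through this basis.

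\begin{lemma}\label{Lem:diam}
For a minimal IC measurement $A$,
\begin{equation}
\fD(A)=\frac{2}{\max_{x,y}\|Q_x-Q_y\|_1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $X\in\Hz$ satisfy $\|X\|_A=2$, and put $p_x=\tr[XA(x)]$. Then $X=\sum_xp_xQ_x$ and $\sum_xp_x=0$. The positive and negative parts $p^+$ and $p^-$ of $p$ are therefore probability vectors, and
\[
X=\sum_{x,y}p^+_xp^-_y\,(Q_x-Q_y).
\]
Hence $\|X\|_1\le\max_{x,y}\|Q_x-Q_y\|_1$. The bound is attained, because $Q_x-Q_y\in\Hz$ and $\|Q_x-Q_y\|_A=2$ for $x\ne y$.
\end{proof}

\begin{theorem}\label{Th:SIC}
Every measurement $A$ on $\mathbb{C}^d$ with $d^2$ outcomes satisfies
\begin{equation}
\fD(A)\le\frac1{\sqrt{d(d+1)}},\label{Eq:SICbound}
\end{equation}
with equality if and only if $A$ is a SIC.
\end{theorem}

\begin{proof}
We may assume that $A$ is IC. Define
\[
w_x=\frac{\tr\,A(x)}{d}>0,\qquad B_x=A(x)-w_x\Id,\qquad R_x=Q_x-\frac{\Id}{d}.
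\]
The $w_x$ sum to one, and $B_x,R_x\in\Hz$. Expanding $\Id/d$ in the dual basis gives $\sum_xw_xR_x=0$. Moreover,
\begin{equation}
\tr[R_xB_y]=\delta_{xy}-w_y,\qquad
\|B_x\|_2^2=\tr[A(x)^2]-dw_x^2\le d(d-1)w_x^2,\label{Eq:RB}
\end{equation}
where the inequality is an equality exactly when $A(x)$ has rank one. By the Cauchy--Schwarz inequality,
\begin{equation}
(d^2-1)^2=\Big(\sum_x\tr[R_xB_x]\Big)^2\le\sum_x\frac{\|B_x\|_2^2}{w_x}\,\sum_xw_x\|R_x\|_2^2\le d(d-1)\sum_xw_x\|R_x\|_2^2 .\label{Eq:Scott}
\end{equation}
This is Scott's bound on the mean squared error of linear tomography~\cite{Scott}. Let $\Delta=\max_{x,y}\|Q_x-Q_y\|_2^2$. Using $\sum_xw_xR_x=0$ and $\sum_xw_x^2\ge d^{-2}$, we find
\begin{equation}
2\sum_xw_x\|R_x\|_2^2=\sum_{x\ne y}w_xw_y\|Q_x-Q_y\|_2^2\le\Big(1-\sum_xw_x^2\Big)\Delta\le\frac{d^2-1}{d^2}\,\Delta .\label{Eq:pairs}
\end{equation}
Eqs.~\eqref{Eq:Scott} and \eqref{Eq:pairs} give $\Delta\ge2d(d+1)$. By Eq.~\eqref{Eq:Jordan}, $\max_{x,y}\|Q_x-Q_y\|_1^2\ge4d(d+1)$, and Lemma~\ref{Lem:diam} yields Eq.~\eqref{Eq:SICbound}.

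Suppose that equality holds. Then all inequalities in Eqs.~\eqref{Eq:Scott} and \eqref{Eq:pairs} are equalities. Hence $w_x=d^{-2}$, each $A(x)$ equals $\Pi_x/d$ for a rank-one projector $\Pi_x$, and $R_x=cB_x$ with $c$ independent of $x$. Eq.~\eqref{Eq:RB} for $x=y$ gives $c=d(d+1)$. For $x\ne y$ it then gives $\tr[B_xB_y]=-1/[d^3(d+1)]$, so that
\[
\tr[\Pi_x\Pi_y]=d^2\Big(\tr[B_xB_y]+\frac1{d^3}\Big)=\frac1{d+1}.
\]
Thus $A$ is a SIC.

Conversely, the dual basis of a SIC is $Q_x=(d+1)\Pi_x-\Id$. For $x\ne y$,
\[
\|Q_x-Q_y\|_1=2(d+1)\sqrt{1-\tr[\Pi_x\Pi_y]}=2\sqrt{d(d+1)},
\]
and Lemma~\ref{Lem:diam} gives equality in Eq.~\eqref{Eq:SICbound}.
\end{proof}

\begin{remark}
For $d=2$ we recover Theorems 1 and 2 of Ref.~\cite{GM}. The argument given there arrives at $\fD(A)^2\le\frac16\sum_x(\tr\,A(x))^2$, whose right-hand side exceeds $1/6$ unless all traces are equal. The weights $w_x$ in Eq.~\eqref{Eq:pairs} take care of unequal traces.
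\end{remark}

\subsection{Informational completeness with an arbitrary number of outcomes}\label{Sec:n}

We start at the other extreme, where the number of outcomes is unlimited. It was conjectured in Ref.~\cite{MWW} that the minimum in Eq.~\eqref{Eq:MWW} occurs at $a=\lfloor d/2\rfloor$. A short computation confirms this.

\begin{proposition}\label{Prop:uniform}
With $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$,
\begin{equation}
\fD_{d,\infty}=\binom da\frac{a^ab^b}{d^d},\qquad\text{and}\qquad\frac1{\sqrt{2d}}\le\fD_{d,\infty}\le\frac1{\sqrt d}.
\end{equation}
\end{proposition}

\begin{proof}
For any $a+b=d$, the variable $y=\bra\psi P_a\ket\psi$ has density $\frac{(d-1)!}{(a-1)!(b-1)!}y^{a-1}(1-y)^{b-1}$ on $[0,1]$. The derivative of $y^a(1-y)^b$ is $(a-yd)\,y^{a-1}(1-y)^{b-1}$, and it changes sign only at $y=a/d$. The expression minimized in Eq.~\eqref{Eq:MWW} therefore equals
\[
\frac d{2ab}\,\Ex|yd-a|=\frac{d!}{a!\,b!}\,\frac{a^ab^b}{d^d}=\frac{d!}{d^d}\,h(a)h(b),\qquad h(a):=\frac{a^a}{a!}.
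\]
The ratio $h(a+1)/h(a)=(1+1/a)^a$ increases with $a$. Hence $h(a)h(d-a)$ is smallest at $a=\lfloor d/2\rfloor$. By the standard binomial estimate (Ch.~10, Lemma~7 of Ref.~\cite{MS}), the value lies between $\sqrt{d/(8ab)}$ and $\sqrt{d/(2\pi ab)}$. The stated bounds follow from $2d^2/9\le ab\le d^2/4$.
\end{proof}

So $\fD_{d,n}$ is less than $1/d$ at $n=d^2$ and of order $1/\sqrt d$ for large $n$. To locate the transition, we count the vectors $\epsilon\in\{-1,0,1\}^n$ for which
\begin{equation}
A[\epsilon]:=\sum_x\epsilon_xA(x)
\end{equation}
has a small operator norm. The next lemma bounds this number from above. It adapts the volume argument used for the Gelfand widths of $\ell_1$ balls~\cite{GG,FPRU}.

\begin{lemma}\label{Lem:few}
Let $A$ be an IC measurement with $n=d^2+k$ outcomes. At most $6^{k+1}$ vectors $\epsilon\in\{-1,0,1\}^n$ satisfy $\|A[\epsilon]\|_\infty\le\fD(A)/4$.
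\end{lemma}

\begin{proof}
For $X\in\Hz$ let $p(X)\in\mathbb{R}^n$ have entries $\tr[XA(x)]$. As $A$ is IC, these vectors form a subspace $V$ of dimension $d^2-1$, so $\dim V^\perp=k+1$. If $\epsilon$ is as in the statement, then
\[
|\epsilon\cdot p(X)|=\big|\tr[XA[\epsilon]]\big|\le\tfrac14\fD(A)\|X\|_1\le\tfrac14\|p(X)\|_1 .
\]
By the Hahn--Banach theorem, there is $f\in\mathbb{R}^n$ with $\|f\|_\infty\le1/4$ and $f\cdot p=\epsilon\cdot p$ for all $p\in V$. The vector $v_\epsilon=\epsilon-f$ lies in $V^\perp$ and satisfies $\|v_\epsilon\|_\infty\le5/4$. For $\epsilon\ne\epsilon'$ we have $\|v_\epsilon-v_{\epsilon'}\|_\infty\ge1/2$.

In the normed space $(V^\perp,\|\cdot\|_\infty)$, the open balls of radius $1/4$ around the points $v_\epsilon$ are thus disjoint. They all lie in the ball of radius $3/2$ around the origin. Comparing volumes proves the claim.
\end{proof}

We now bound the same number from below, for an arbitrary measurement. We add one element of $A$ at a time and control the norm with the barrier potential of Batson, Spielman and Srivastava~\cite{BSS}. The point is that a constant fraction of all outcomes is admissible at every step.

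\begin{lemma}\label{Lem:many}
Let $A$ be a measurement on $\mathbb{C}^d$ with $n$ outcomes. Let $s$ be an integer with $1\le s\le n/4$, and put $\bar s=\max(s,4d)$. At least $(n/4s)^s$ vectors $\epsilon\in\{-1,0,1\}^n$ satisfy
\begin{equation}
\|A[\epsilon]\|_\infty\le\frac{16\sqrt{d\bar s}}{n}.
\end{equation}
\end{lemma}

\begin{proof}
For Hermitian $Y$ and $u>\|Y\|_\infty$, define
\[
\Psi(Y,u)=\tr[(u\Id-Y)^{-1}]+\tr[(u\Id+Y)^{-1}].
\]
Set $\theta=\frac n4\sqrt{d/\bar s}$ and $\delta=32\theta/n^2$. Call $(Y,u)$ \emph{good} if $\|Y\|_\infty<u$ and $\Psi(Y,u)\le\theta$. We claim that for a good pair there are at least $n/2$ outcomes $x$ for which $(Y+\tau A(x),u+\delta)$ is good for some sign $\tau$.

To see this, put $G_\pm=((u+\delta)\Id\mp Y)^{-1}>0$ and
\[
\alpha_x=\tr[(G_++G_-)A(x)],\qquad\beta_x=\tr[(G_+^2+G_-^2)A(x)],\qquad\beta=\tr[G_+^2+G_-^2].
\]
The function $\Psi(Y,\cdot)$ is convex and has derivative $-\beta$ at $u+\delta$. Hence
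\begin{equation}
\Psi(Y,u+\delta)+\delta\beta\le\Psi(Y,u)\le\theta .\label{Eq:shift}
\end{equation}
Since $\sum_xA(x)=\Id$, we have $\sum_x\alpha_x=\Psi(Y,u+\delta)\le\theta$ and $\sum_x\beta_x=\beta$. By Markov's inequality, at least $n/2$ outcomes satisfy both
\begin{equation}
\alpha_x\le\frac{4\theta}n\le\frac12\qquad\text{and}\qquad\beta_x\le\frac{4\beta}n .\label{Eq:admissible}
\end{equation}
Fix such an $x$, and let $H_\pm=G_\pm^{1/2}A(x)G_\pm^{1/2}$. Then $0\le H_\pm\le\alpha_x\Id\le\Id/2$. For either sign $\tau$,
\[
(u+\delta)\Id\mp(Y+\tau A(x))=G_\pm^{-1/2}(\Id\mp\tau H_\pm)G_\pm^{-1/2}>0,
\]
so $\|Y+\tau A(x)\|_\infty<u+\delta$. The scalar inequality $(1-y)^{-1}\le1+y+2y^2$, valid for $y\le1/2$, gives
\[
(\Id\mp\tau H_\pm)^{-1}\le\Id\mp\tau H_\pm+2\alpha_xH_\pm .
\]
We take the trace against $G_\pm$ and add the two inequalities. As $\tr[G_+H_+]+\tr[G_-H_-]=\beta_x$, the result is
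\[
\Psi(Y+\tau A(x),u+\delta)\le\Psi(Y,u+\delta)+\tau\big(\tr[G_+H_+]-\tr[G_-H_-]\big)+2\alpha_x\beta_x .
\]
Choose $\tau$ so that the middle term is not positive. By Eq.~\eqref{Eq:admissible}, $2\alpha_x\beta_x\le\delta\beta$. The claim now follows from Eq.~\eqref{Eq:shift}.

Start from the good pair $(0,2d/\theta)$ and apply the claim $s$ times, never using an outcome twice. Each step leaves at least $n/2-s\ge n/4$ choices. We obtain at least $(n/4)^s$ sequences of distinct outcomes. Each sequence gives a vector $\epsilon$, whose support consists of those outcomes, with
\[
\|A[\epsilon]\|_\infty<\frac{2d}\theta+s\delta\le\frac{8\sqrt{d\bar s}}n+\frac{8\sqrt{d\bar s}}n .
\]
A given support arises from at most $s!\le s^s$ sequences, which completes the proof.
\end{proof}

Next, we construct measurements that match the resulting upper bound. The following lemma lets us postpone their normalization.

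\begin{lemma}\label{Lem:norm}
Let $B=\{B(x)\}_{x=1}^n$ be positive semidefinite operators with $S:=\sum_xB(x)\le\nu\Id$. Suppose that $\|X\|_B\ge\mu\|X\|_1$ for all Hermitian $X$, where $\mu>0$. Then $\fD_{d,n}\ge\mu/\nu$.
\end{lemma}

\begin{proof}
Taking $X$ to be a pure state shows that $S\ge\mu\Id$. Hence $A(x)=S^{-1/2}B(x)S^{-1/2}$ defines a measurement. With $X'=S^{-1/2}XS^{-1/2}$, we have $\|X\|_A=\|X'\|_B\ge\mu\|X'\|_1$ and $\|X\|_1\le\nu\|X'\|_1$.
\end{proof}

Fix an orthonormal basis $\{\ket a\}$. We write a Hermitian operator as $X=D+F$, where $D$ is diagonal and $F$ has zero diagonal, and we put $|F|_1=\sum_{a\ne b}|F_{ab}|\ge\|F\|_1$. The first $d^2$ outcomes are a reweighted version of a familiar minimal IC family~\cite{CFS}.

\begin{lemma}\label{Lem:base}
There is a family $B_0$ of $d^2$ rank-one positive semidefinite operators, with sum at most $8\Id$, such that
\begin{equation}
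\|X\|_{B_0}\ge2\|D\|_1+\frac{|F|_1}d
\end{equation}
for all Hermitian $X$. In particular, $\fD_{d,d^2}\ge1/(8d)$.
\end{lemma}

\begin{proof}
Take the $d$ operators $4\ket a\!\bra a$. For each pair $a<b$, add the two operators $\frac1d\ket v\!\bra v$ with $\ket v=\ket a+\ket b$ and $\ket v=\ket a+i\ket b$. In both cases $\ket v\!\bra v\le2(\ket a\!\bra a+\ket b\!\bra b)$, so the total sum is at most $8\Id$.

The two values of $\bra vX\ket v$ are $X_{aa}+X_{bb}+2\,\mathrm{Re}\,X_{ab}$ and $X_{aa}+X_{bb}-2\,\mathrm{Im}\,X_{ab}$. Their moduli add up to at least $2|X_{ab}|-2|X_{aa}|-2|X_{bb}|$. Summing over all pairs gives
\[
\|X\|_{B_0}\ge4\|D\|_1+\frac{|F|_1-2(d-1)\|D\|_1}d\ge2\|D\|_1+\frac{|F|_1}d .
\]
The right-hand side is at least $\|X\|_1/d$, so Lemma~\ref{Lem:norm} gives the last statement.
\end{proof}

The family $B_0$ is weak only when $|F|_1/\|F\|_2$ is small, that is, when $F$ is essentially sparse. Such operators can be detected by few random outcomes. We show this with the empirical-process argument of compressed sensing (see, e.g., Refs.~\cite{PV,Tropp}).

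\begin{lemma}\label{Lem:random}
Let $d\le k\le d^2$, $L=\ln(ed^2/k)$ and $r=k/L$. There are vectors $g_1,\dots,g_k\in\mathbb{C}^d$, with all entries of modulus one, such that $\frac1k\sum_j\ket{g_j}\!\bra{g_j}\le51\,\Id$ and
\begin{equation}
\|F\|_2\le2000\Big(\frac{|F|_1}{\sqrt r}+N(F)\Big),\qquad N(F):=\frac1k\sum_{j=1}^k\big|\bra{g_j}F\ket{g_j}\big|,\label{Eq:random}
\end{equation}
for every Hermitian $F$ with zero diagonal.
\end{lemma}

\begin{proof}
Choose the entries $g_{ja}$ independently and uniformly from $\{(\pm1\pm i)/\sqrt2\}$. Then $\Ex g_{ja}=\Ex g_{ja}^2=0$, which gives $\Ex\big[\bra{g_j}F\ket{g_j}^2\big]=\|F\|_2^2$. By (T1),
\begin{equation}
\Ex N(F)\ge\|F\|_2/9 .\label{Eq:mean}
\end{equation}
Let $T$ be the set of Hermitian $F$ with zero diagonal, $\|F\|_2\le1$ and $|F|_1\le\sqrt r/2000$. Let
\[
\Xi=\sup_{F\in T}\big(\Ex N(F)-N(F)\big).
\]
Since $0\in T$, we have $\Xi\ge0$. By (T2),
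\[
\Ex\,\Xi\le\frac2k\,\Ex\sup_{F\in T}\sum_{a\ne b}F_{ab}Z_{ab},\qquad Z_{ab}:=\sum_j\tau_j\,\overline{g_{ja}}\,g_{jb}.
\]
Put $z=8\sqrt{kL}$ and $y_+=\max(y,0)$. For $F\in T$, the Cauchy--Schwarz inequality gives
\[
\sum_{a\ne b}|F_{ab}||Z_{ab}|\le z|F|_1+\sum_{a\ne b}|F_{ab}|\,(|Z_{ab}|-z)_+\le\frac k{250}+\Big(\sum_{a\ne b}(|Z_{ab}|-z)_+^2\Big)^{1/2}.
\]
By (T3),
\[
\Ex(|Z_{ab}|-z)_+^2\le\int_0^\infty8y\,e^{-(z^2+y^2)/4k}\,\mathrm{d}y=16k\,e^{-16L}.
\]
There are fewer than $d^2=ke^{L-1}$ pairs $(a,b)$, and $L\ge1$. The sum of these expectations is therefore at most $16k^2e^{-16}$. Jensen's inequality now yields
\[
\Ex\,\Xi\le2\Big(\frac1{250}+4e^{-8}\Big)<\frac1{72}.
\]
By Markov's inequality, $\Xi\le1/18$ with probability at least $3/4$. Suppose that this happens, and let $\|F\|_2=1$. If $F\in T$, then $N(F)\ge1/18$ by Eq.~\eqref{Eq:mean}. Otherwise $|F|_1>\sqrt r/2000$. In both cases Eq.~\eqref{Eq:random} holds, and it extends to all $F$ by homogeneity.

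Finally, let $\Gamma$ be the $d\times k$ matrix with columns $g_j$. Applying (T4) to its real and imaginary parts and using $d\le k$ gives $\Ex\|\Gamma\|_\infty\le2\sqrt{\pi k}$. Hence $\|\Gamma\Gamma^\dagger\|_\infty\le16\pi k\le51k$ with probability at least $1/2$. Both events occur together with probability at least $1/4$.
\end{proof}

Lemmas~\ref{Lem:few}--\ref{Lem:random} together determine the optimal informational completeness for any number of outcomes.

\begin{theorem}\label{Th:tradeoff}
Let $d\ge2$ and $n\ge d^2$. Put $k=\min(n-d^2,d^2)$ and
\begin{equation}
\varphi(d,n):=\frac1d+\frac1{d^{3/2}}\sqrt{\frac{k}{\ln(ed^2/k)}},
\end{equation}
where the second term is zero for $k=0$. Then
\begin{equation}
c\,\varphi(d,n)\le\fD_{d,n}\le C\,\varphi(d,n)
\end{equation}
with the universal constants $c=8\times10^{-6}$ and $C=182$.
\end{theorem}

\begin{proof}
The case $k=0$ follows from Theorem~\ref{Th:SIC} and Lemma~\ref{Lem:base}. Let $k\ge1$, $L=\ln(ed^2/k)\ge1$ and $r=k/L$.

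We first prove the upper bound. If $L<8$, then $r>e^{-7}d^2/8$, so $\varphi(d,n)>1/(94\sqrt d)$ and Proposition~\ref{Prop:uniform} suffices. If $L\ge8$, then $k\le e^{-7}d^2$ and $n=d^2+k$. Take $s=\lceil8k/L\rceil$, so that $1\le s\le k\le n/4$. We have
\[
\ln\frac n{4s}\ge\ln\frac{d^2}{4k}=L-1-\ln4\ge\frac L2,
\qquad\text{so}\qquad
\Big(\frac n{4s}\Big)^s\ge e^{4k}>36^k\ge6^{k+1}.
\]
For an IC measurement $A$ with $n$ outcomes, Lemmas~\ref{Lem:few} and \ref{Lem:many} therefore force $\fD(A)/4<16\sqrt{d\bar s}/n$. Since $\bar s\le4d+8r$ and $n\ge d^2$,
\[
\fD(A)\le\frac{128}d+\frac{64\sqrt{8r}}{d^{3/2}}\le182\,\varphi(d,n).
\]

We now prove the lower bound. By Lemma~\ref{Lem:base} and monotonicity in $n$, $\fD_{d,n}\ge1/(8d)$. If $k<d$, then $\varphi(d,n)\le2/d$ and we are done. If $k\ge d$, let $B$ consist of $B_0$ and the $k$ operators $\frac1k\ket{g_j}\!\bra{g_j}$ of Lemma~\ref{Lem:random}. This family has $d^2+k\le n$ members, and their sum is at most $59\,\Id$. We have $\bra{g_j}X\ket{g_j}=\tr\,D+\bra{g_j}F\ket{g_j}$, so the new members contribute at least $N(F)-\|D\|_1$ to $\|X\|_B$. Using $\sqrt r\le d$, Eq.~\eqref{Eq:random} and $\|F\|_1\le\sqrt d\,\|F\|_2$, we obtain
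\[
\|X\|_B\ge\|D\|_1+\frac{|F|_1}d+N(F)\ge\|D\|_1+\frac{\sqrt r}{2000\,d}\,\|F\|_2\ge\frac{\sqrt r}{2000\,d^{3/2}}\,\|X\|_1 .
\]
Lemma~\ref{Lem:norm} gives $\sqrt r/d^{3/2}\le118000\,\fD_{d,n}$. Adding $1/d\le8\,\fD_{d,n}$ gives $\varphi(d,n)\le118008\,\fD_{d,n}$.
\end{proof}

\begin{remark}
We have not tried to optimize the constants. As $d\to\infty$, Theorem~\ref{Th:tradeoff} shows that the ratio of $\fD_{d,n}$ to the SIC value stays bounded if and only if $n-d^2=O(d\ln d)$. For fixed $0<\varepsilon\le1$ and large $d$, the best measurement with $(1+\varepsilon)d^2$ outcomes achieves a fraction of order $\sqrt{\varepsilon/\ln(e/\varepsilon)}$ of the unrestricted optimum $\fD_{d,\infty}$.
\end{remark}

\subsection{Informational completeness preservability of qubit channels}\label{Sec:pres}

For qubit channels, Ref.~\cite{GM} gives the bounds $\max(0,\lambda_3-|\mathbf t|)/\sqrt6\le\tD(\Lambda)\le\lambda_3$. The exact value does not depend on $\mathbf t$.

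\begin{theorem}\label{Th:qubit}
Let $\Lambda$ be a qubit channel. If $\lambda_3=0$, then $\tD(\Lambda)=0$. Otherwise,
\begin{equation}
\tD(\Lambda)=\left(2\,\Ex_{\mathbf u}\sqrt{\frac{u_1^2}{\lambda_1^2}+\frac{u_2^2}{\lambda_2^2}+\frac{u_3^2}{\lambda_3^2}}\,\right)^{-1}.\label{Eq:qubit}
\end{equation}
In particular, $\lambda_3/2\le\tD(\Lambda)\le\lambda_3$.
\end{theorem}

\begin{proof}
If $\lambda_3=0$, then $\Lambda$ annihilates a nonzero element of $\Hz$, so $\tD(\Lambda)=0$. Let $M$ be invertible, and let $J$ denote the average in Eq.~\eqref{Eq:qubit}. By rotation invariance, $J=\Ex_{\mathbf u}|M^{-1}\mathbf u|=\Ex_{\mathbf u}|(M^T)^{-1}\mathbf u|$.

Write an arbitrary measurement as $A(x)=\frac12(a_x\Id+\mathbf b_x\cdot\boldsymbol\sigma)$, where $\sum_x|\mathbf b_x|\le\sum_xa_x=2$. Taking $\mathbf v=M^{-1}\mathbf u$ in Eq.~\eqref{Eq:Bloch} gives
\[
\fD(\Lambda^\dagger(A))\,|M^{-1}\mathbf u|\le\frac12\sum_x|\mathbf b_x\cdot\mathbf u| .
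\]
Averaging over $\mathbf u$ gives $\fD(\Lambda^\dagger(A))\,J\le\frac14\sum_x|\mathbf b_x|\le\frac12$. Hence $\tD(\Lambda)\le1/(2J)$.

For the converse, partition the unit sphere into finitely many cells of diameter at most $\eta$. Let $q_j$ be the normalized area of the $j$th cell, and let $\mathbf u_j$ be a point in it. Put $\mathbf c_j=(M^T)^{-1}\mathbf u_j$ and $J_\eta=\sum_jq_j|\mathbf c_j|$. The operators
\[
A(j,\pm)=\frac{q_j}{2J_\eta}\big(|\mathbf c_j|\,\Id\pm\mathbf c_j\cdot\boldsymbol\sigma\big)
\]
form a measurement. For $X=\frac12\mathbf v\cdot\boldsymbol\sigma$,
\[
\|\Lambda(X)\|_A=\frac1{J_\eta}\sum_jq_j|\mathbf u_j\cdot\mathbf v|\ge\frac{1/2-\eta}{J_\eta}\,\|X\|_1 .
\]
Since $J_\eta\to J$ as $\eta\to0$, Eq.~\eqref{Eq:qubit} follows. The last statement holds because the square root in Eq.~\eqref{Eq:qubit} lies between $|u_3|/\lambda_3$ and $1/\lambda_3$.
\end{proof}

\begin{remark}
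The geometry behind this proof is known from another problem. The same kind of spherical average, with $M$ in place of $M^{-1}$, decides whether a Bell-diagonal state is steerable~\cite{Jevtic,NguyenVu} and whether a unital qubit channel breaks incompatibility~\cite{Zhang,CZ}. Here it evaluates the IC preservability, and it is exact for nonunital channels as well.
\end{remark}

\subsection{Absolute output coherence and its optimal relation with IC preservability}\label{Sec:coh}

We return to arbitrary dimension. Let $E=\{\ket a\}$ be a basis that attains the minimum in Eq.~\eqref{Eq:defC}.

\begin{lemma}\label{Lem:neardiag}
For every $X\in\Hz$ there is an operator $D$, diagonal in $E$, such that $\|\Lambda(X)-D\|_1\le\fC(\Lambda)\|X\|_1$.
\end{lemma}

\begin{proof}
Write $X$ as in Eq.~\eqref{Eq:Jordan}. There are $\omega,\omega'\in\mathcal I_E$ within distance $\fC(\Lambda)$ of $\Lambda(\rho)$ and $\Lambda(\rho')$, respectively. Take $D=\frac12\|X\|_1(\omega-\omega')$.
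\end{proof}

\begin{theorem}\label{Th:coh}
Let $\kappa_d$ be the smallest constant such that $\tD(\Lambda)\le\kappa_d\,\fC(\Lambda)$ for all channels $\Lambda$ on $\mathbb{C}^d$. Then
\begin{equation}
\kappa_2=\frac2\pi,\qquad\text{and}\qquad\frac1{\sqrt{8d}}\le\kappa_d\le\frac1{\sqrt{2\lfloor d/2\rfloor}}\quad\text{for all }d\ge2 .
\end{equation}
\end{theorem}

\begin{proof}
For the upper bounds we may assume that $\Lambda$ is invertible on $\Hz$, since otherwise $\tD(\Lambda)=0$. Put $m=\lfloor d/2\rfloor$. Choose $m$ disjoint pairs $\{a_l,b_l\}$ of basis labels uniformly at random, choose independent uniform phases $\phi_l$, and let
\[
Y=\sum_{l=1}^m\big(e^{i\phi_l}\ket{a_l}\!\bra{b_l}+e^{-i\phi_l}\ket{b_l}\!\bra{a_l}\big).
\]
This operator has zero diagonal, $\|Y\|_\infty=1$ and $\tr[Y^2]=2m$. Let $X\in\Hz$ satisfy $\Lambda(X)=Y$. With $D$ from Lemma~\ref{Lem:neardiag},
\[
2m=\tr[Y(Y-D)]\le\|Y-D\|_1\le\fC(\Lambda)\|X\|_1 .
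\]
For any measurement $A$ we also have $\fD(\Lambda^\dagger(A))\|X\|_1\le\|Y\|_A$. We combine these inequalities and average over $Y$. Decomposing each $A(x)$ spectrally and using $\sum_x\tr\,A(x)=d$, we get
\begin{equation}
2m\,\fD(\Lambda^\dagger(A))\le\fC(\Lambda)\,\Ex\|Y\|_A\le\fC(\Lambda)\,d\,\max_\psi\Ex\big|\bra\psi Y\ket\psi\big|,\label{Eq:avgY}
\end{equation}
where $\psi$ runs over unit vectors.

The variable $\bra\psi Y\ket\psi$ is distributed as $\sum_l2|\psi_{a_l}||\psi_{b_l}|\cos\phi_l$. Each pair of labels is chosen with probability $m/\binom d2$. Hence
\[
\Ex\big[\bra\psi Y\ket\psi^2\big]=\frac{2m}{d(d-1)}\Big(1-\sum_a|\psi_a|^4\Big)\le\frac{2m}{d^2}.
\]
Eq.~\eqref{Eq:avgY} now gives $\kappa_d\le1/\sqrt{2m}$. For $d=2$ we compute the first moment directly: $\Ex|\bra\psi Y\ket\psi|=\frac4\pi|\psi_1||\psi_2|\le\frac2\pi$. This gives $\kappa_2\le2/\pi$.

For the lower bound on $\kappa_2$, take the dephasing channel with $M=\mathrm{diag}(\eta,\eta,1)$, $\mathbf t=0$ and $0<\eta<1$. The eigenbasis of $\sigma_3$ shows that $\fC\le\eta$. By Theorem~\ref{Th:qubit},
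\[
\frac\eta{\tD}=2\int_0^1\sqrt{1-y^2+\eta^2y^2}\,\mathrm dy\longrightarrow\frac\pi2\qquad(\eta\to0).
\]
Hence $\kappa_2=2/\pi$. In any dimension, the identity channel has $\fC\le2$, and it has $\tD\ge1/\sqrt{2d}$ by Proposition~\ref{Prop:uniform}. Hence $\kappa_d\ge1/\sqrt{8d}$.
\end{proof}

If the number of outcomes is limited, the factor $d^{-1/2}$ is replaced by the function $\varphi$ of Theorem~\ref{Th:tradeoff}.

\begin{theorem}\label{Th:coh_n}
For every channel $\Lambda$ on $\mathbb{C}^d$ and every measurement $A$ with $n\ge d^2$ outcomes,
\begin{equation}
\fD(\Lambda^\dagger(A))\le3\,\fD_{d,n+d}\,\fC(\Lambda)\le9C\,\varphi(d,n)\,\fC(\Lambda).\label{Eq:coh_n}
\end{equation}
The dependence on $d$ and $n$ is optimal up to a universal constant.
\end{theorem}

\begin{proof}
Put $\mu=\fD(\Lambda^\dagger(A))$ and $\fC=\fC(\Lambda)$. We may assume $\mu>0$. Then every $Y\in\Hz$ equals $\Lambda(X)$ for some $X\in\Hz$, and $\mu\|X\|_1\le\|Y\|_A$. Let $Y_E$ be the diagonal part of $Y$ in the basis $E$. Taking the diagonal part does not increase the trace norm, so Lemma~\ref{Lem:neardiag} gives $\|Y-Y_E\|_1\le2\|Y-D\|_1\le2\fC\|X\|_1$. Therefore
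\[
\mu\|Y\|_1\le2\fC\,\|Y\|_A+\mu\|Y_E\|_1=(2\fC+\mu)\,\|Y\|_{A'},
\]
where $A'$ is the measurement with the $n+d$ elements $2\fC A(x)/(2\fC+\mu)$ and $\mu\ket a\!\bra a/(2\fC+\mu)$. It follows that $\mu\le(2\fC+\mu)\,\fD_{d,n+d}$. Since $\mu\le\fC$ by Theorem~\ref{Th:coh}, the first inequality in Eq.~\eqref{Eq:coh_n} holds.

For the second inequality it is enough to show $\varphi(d,n+d)\le3\varphi(d,n)$. Let $k$ and $k'$ be the parameters of Theorem~\ref{Th:tradeoff} for $n$ and $n+d$ outcomes. If $k\le d$, then $k'\le2d$ and $\varphi(d,n+d)\le(1+\sqrt2)/d$. If $k>d$, then $k'\le2k$ and $\ln(ed^2/k)\le2\ln(ed^2/k')$, so $\varphi(d,n+d)\le2\varphi(d,n)$.

Optimality follows from the identity channel, which has $\fC\le2$, and the lower bound in Theorem~\ref{Th:tradeoff}.
\end{proof}

\subsection{Illustration with a two-level system in a thermal bath}\label{Sec:ill}

Consider the example of Ref.~\cite{GM}, a two-level system that obeys the optical master equation with spontaneous emission rate $\gamma_0$ and total rate $\gamma$. At time $t$, the channel $\Lambda_t$ has
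\begin{equation}
M=\mathrm{diag}\big(e^{-\gamma t/2},e^{-\gamma t/2},e^{-\gamma t}\big),\qquad|\mathbf t|=\frac{\gamma_0}\gamma\big(1-e^{-\gamma t}\big).
\end{equation}
The bounds of Ref.~\cite{GM} place $\tD(\Lambda_t)$ in an interval whose lower end is zero for all $t\ge\gamma^{-1}\ln(1+\gamma/\gamma_0)$. Theorem~\ref{Th:qubit} gives
\[
\frac1{\tD(\Lambda_t)}=2e^{\gamma t/2}\int_0^1\sqrt{1+(e^{\gamma t}-1)y^2}\,\mathrm dy .
\]
Evaluating the integral, we find
\begin{equation}
\tD(\Lambda_t)=\left(e^{\gamma t}+\frac{\operatorname{artanh}\sqrt{1-e^{-\gamma t}}}{\sqrt{1-e^{-\gamma t}}}\right)^{-1}.
\end{equation}
The IC preservability starts at $1/2$, is positive at all finite times, and is asymptotic to $e^{-\gamma t}$. It depends on the temperature only through $\gamma$.

\section{Conclusion}\label{Sec:Concl}

We have shown that no minimal IC measurement has informational completeness above $1/\sqrt{d(d+1)}$, and that this value characterizes SICs. For larger measurements we have determined the optimum up to universal constants, for all $d$ and all numbers of outcomes. A SIC remains optimal up to a constant factor until of order $d\ln d$ outcomes are added, while any fixed proportion of extra outcomes gains a factor of order $\sqrt d$. For channels, we have evaluated the IC preservability in the qubit case. We have also found the best constant in its relation with absolute output coherence, exactly for qubits and up to a universal factor in every dimension.

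Several questions remain. The constants in Theorem~\ref{Th:tradeoff} are far apart, so the theorem describes the scaling and says little about small dimensions. The measurements that give its lower bound are random, and explicit ones would be more useful. Finally, we have not determined the exact value of $\kappa_d$ for $d\ge3$, or a formula for the IC preservability of a general channel beyond qubits.

\end{document}
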